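\documentclass[prd,twocolumn,nofootinbib,amsmath,amssymb,aps]{revtex4}
\usepackage{mathrsfs}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Complex singularities of the renormalization-group-improved propagators in the massive Yang-Mills model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give conditions on the anomalous dimensions under which a renormalization-group-improved propagator must diverge at a complex momentum. We verify them analytically for the massive Yang-Mills (Curci-Ferrari) model in the infrared-safe scheme. It follows that on every infrared-safe trajectory, and also for the scaling solution, the improved gluon propagator diverges at a conjugate pair of nonreal momenta, which are reached from the Euclidean axis without crossing the timelike axis. The leading singularity is a simple pole with a nonzero residue. It is always accompanied by a logarithmic branch point, and the ghost propagator has branch points at the same positions. This extends the existence of complex gluon poles from strict one-loop order to the full solution of the one-loop flow equations. The proof assumes no analyticity of the propagators, requires no small coupling, and uses no numerical input.
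\end{abstract}

\maketitle

\section{INTRODUCTION}

Gluons are not observed as particles, and the analytic structure of their propagator is a natural place to look for a trace of this fact. A convenient setting for the question is the Landau-gauge Yang-Mills Lagrangian with a gluon mass term, which is a limit of the Curci-Ferrari model \cite{CF76} and is also called the massive Yang-Mills model. Tissier and Wschebor showed that it describes the lattice propagators well and that it admits an infrared-safe renormalization scheme \cite{TW10,TW11}. In this scheme the renormalization group (RG) has a family of trajectories without a Landau pole. They give decoupling solutions and are bounded by a separatrix that gives a scaling solution \cite{RSTW17}. The RG improvement is needed for the correct ultraviolet behavior, and the scaling solution does not exist without it.

Hayashi and Kondo \cite{HK18} used the argument principle to relate the number of complex poles of a propagator to the sign of its spectral function. At strict one-loop order, they found that the gluon propagator of this model has two poles off the timelike axis, either complex conjugate or tachyonic, and that the ghost propagator has no complex pole. Complex poles also occur in the related screened massive expansion \cite{Siringo16}. To include RG effects, Ref.~\cite{HK18} set the renormalization scale to $\mu^2=|k^2|$. As noted there, this gives a function that is not analytic, so the pole count rests on the supposition that it approximates a propagator with only isolated poles off the timelike axis. The extensions to quarks and finite density \cite{HK20,HK20b} evaluate the winding number numerically on the same basis.

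Oribe, Pel\'aez and Reinosa \cite{OPR25} extended the infrared-safe scheme to complex renormalization factors and studied how spacelike flows connect to timelike ones. They left the propagators for later work. For Dyson-Schwinger equations, numerical solutions have been reported both without \cite{SFK12} and with \cite{FH20} complex singularities. Horak, Pawlowski and Wink \cite{HPW22} showed that, with bare vertices, an assumed pair of complex gluon poles generates complex cuts in both propagators. Whether the one-loop poles are artifacts of missing resummations has recently been raised again \cite{Comitini26}. To our knowledge, it has not been established whether they survive in the analytic continuation of the RG-improved propagator.

In this paper we prove that they do, on all infrared-safe trajectories and on the separatrix. We also show that they do not survive as isolated poles. Each one is a branch point of both propagators, so the improved propagators lie outside the class to which the pole counting of Ref.~\cite{HK18} applies. Since the flow cannot be solved in closed form, we replace the sign of the spectral function by inequalities among the phases of the anomalous dimensions. These give quantities that are monotonic along suitable complex paths, whatever the size of the coupling.

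The plan is as follows. Section~II sets up the flow at complex momenta. Section~III states and proves the general criterion. Section~IV recalls the anomalous dimensions of the massive Yang-Mills model. In Sec.~V we verify the criterion for this model and determine the form of the singularities. Section~VI summarizes the results and their limits. Appendix~A contains an estimate used in Sec.~III, and Appendix~B treats the scaling solution.

\section{RG-IMPROVED PROPAGATORS AT COMPLEX MOMENTA}

\subsection{Flow equations}

Let $x=k_E^2=-k^2$, so that the timelike axis is $x<0$. By the cut plane we mean $\mathbb{C}\setminus(-\infty,0]$. We denote the transverse gluon propagator by $D(x)$, the ghost dressing function by $F(x)$, and the coupling by $\lambda=g^2C_2(G)/16\pi^2$.

The infrared-safe scheme \cite{TW11} is defined by $D^{-1}(\mu^2)=\mu^2+M^2$, $F(\mu^2)=1$ and $Z_AZ_CZ_{M^2}=Z_g\sqrt{Z_A}Z_C=1$. These conditions imply \cite{TW11,RSTW17}
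\begin{align}
\frac{d\ln\lambda}{d\ln\mu}=\gamma_A+2\gamma_C,\qquad
\frac{d\ln M^2}{d\ln\mu}=\gamma_A+\gamma_C .
\end{align}
With the running parameters evaluated at $\mu^2=x$, the improved propagators are
\begin{align}
D(x)&=\frac{\lambda_0}{M_0^4}\frac{J}{1+t},\qquad F(x)=\frac{M_0^2}{\lambda_0}\frac{1}{J},\label{eq:DF}\\
t&:=\frac{x}{M^2(x)},\qquad J:=\frac{M^2(x)}{\lambda(x)} .\notag
\end{align}
Here $\lambda_0$ and $M_0$ are the values at a reference scale, which we take as the unit of mass.

We consider anomalous dimensions of the form
\begin{align}
\gamma_A=-2\lambda\,\alpha(t),\qquad \gamma_C=-2\lambda\,\kappa(t),
\end{align}
and put $B:=\alpha+\kappa$ and $C:=B+\kappa$. In the variables
\begin{gather}
u=\ln x,\quad \tau=\ln t,\quad w=\tau-u=-\ln M^2,\notag\\
y=1/\lambda,\quad z=y+B(t),\quad \ell=\ln J=\ln y-w,
\end{gather}
the flow equations read
\begin{align}
\frac{du}{y}=\frac{d\tau}{z}=\frac{d\ln y}{C}=\frac{dw}{B}=\frac{d\ell}{\kappa}.\label{eq:flow}
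\end{align}
We also introduce
\begin{align}
\K(t):=\int_0^t\kappa(t')\frac{dt'}{t'},\qquad Q:=\frac{y}{t}.
\end{align}
Equation (\ref{eq:flow}) gives
\begin{align}
d\K&=z\,d\ell,\label{eq:dK}\\
d(y-\K)&=(y-\kappa)\,dw,\label{eq:dyK}\\
d\ln Q&=(1-y/\kappa)\,d\ell .\label{eq:dQ}
\end{align}

\subsection{Analytic continuation}

Where $B$ and $\kappa$ are holomorphic and $z\neq0$, Eq.~(\ref{eq:flow}) determines $y$ and $w$ as holomorphic functions of $\tau$. If $y\ne0$ as well, $\tau$ is a holomorphic function of $u$. Integrating (\ref{eq:flow}) along a complex path therefore gives the analytic continuation of the Euclidean functions (\ref{eq:DF}), with no further approximation.

We define the following phases by continuity from the Euclidean axis:
\begin{gather}
\theta=\im\tau,\qquad \varphi=\im\ln y,\qquad \omega=\im w,\notag\\
h=\arg x=\theta-\omega,\qquad j=\im\ell=\varphi-\omega .\label{eq:phases}
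\end{gather}
We write $\vartheta_\kappa,\vartheta_B,\vartheta_C,\vartheta_z$ for the arguments of $\kappa,B,C,z$. We work in the half disk
\begin{align}
H=\{t=e^\tau:\ \re\tau\le0,\ 0<\theta\le\pi\},
\end{align}
and call its part with $|t|=1$ the \emph{arc}. Finally, we define
\begin{align}
S:=\im\int B\,d\tau,\qquad T:=\im\int C\,d\tau=S+\im\K,
\end{align}
where the integrals start at any real $\tau$. These are functions of $t$ alone and do not depend on the trajectory.

By (\ref{eq:DF}), the gluon propagator diverges when $t$ reaches $-1$ with $J\neq0$. The issue is whether this point can be reached at all, and whether it is reached with $0<h<\pi$. If $h>\pi$, the singularity lies behind the timelike cut, like an ordinary resonance.

\section{RELATION BETWEEN COMPLEX SINGULARITIES AND ANOMALOUS DIMENSIONS}

\subsection{Assumptions and statement}

We assume that $B$ and $\kappa$ are holomorphic in $\tau$ near each point of the closed half strip $\re\tau\le0$, $0\le\theta\le\pi$, except $\tau=i\pi$, and continuously differentiable up to that point. We further assume the following.
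\begin{enumerate}
\item On $0<t\le1$, both functions are real with positive derivatives, and $B(1)>0$.
\item As $t\to0$, $B=-B_0+O(t\ln t)$ and $\kappa=t[-\kappa_0\ln t+\kappa_1+o(1)]$, where $B_0,\kappa_0>0$ and $\kappa_1$ is real.
\item In $H$, $B$ and $\kappa$ have positive imaginary parts, $\vartheta_\kappa<\theta$ and $\vartheta_\kappa<\vartheta_B$.
\item On the arc, $\theta\le\vartheta_\kappa+\pi/2$ and $\vartheta_B<\vartheta_\kappa+\pi/2$.
\item On the arc, $S>0$.
\end{enumerate}
By (i) and (ii), $C$ and $B$ have unique zeros $t_C$ and $t_B$ in $(0,1)$, and $t_C<t_B$. The flow has a fixed point at $t=t_C$, $\lambda=\lambda_*:=1/\kappa(t_C)$, where $z=0$. By (iii), we have in $H$
\begin{align}
0<\vartheta_\kappa<\vartheta_C<\vartheta_B<\pi,\qquad \im\K>0 .\label{eq:order}
\end{align}
The last inequality follows by integrating $\kappa$ along a radius. In particular, $T>0$ on the arc.

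\medskip
\noindent\textbf{Proposition.} \emph{Assume (i)--(v). Consider a real trajectory that passes through $t=t_C$ with $0<\lambda<\lambda_*$. It reaches $t=1$, and from there it can be continued along the whole arc $t=e^{i\theta}$, $0<\theta\le\pi$. On the arc, $y$ and $w$ are finite, $y\ne0$, $\im z>0$, and}
\begin{align}
0<\arg x<\theta .\label{eq:main}
\end{align}
\emph{In particular, $t=-1$ is reached at a point $x_0$ with $\im x_0>0$, along a path in the upper half of the $x$ plane.}
\medskip

The phase $h$ is not monotonic along the arc in general, so we approach the arc from the inside. We first construct two curves on which the coupling or the mass is real. From the first we launch paths along which the phases are monotonic, and we show that their end points cover the arc. This last step is a shooting argument in the spirit of Wa\.zewski's method \cite{Wazewski47}.

\subsection{Curves of real coupling and real mass}

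The hypothesis on the trajectory means that $z>0$ at $t_C$. For $t\ge t_C$ we have $dz/du=C+(dB/d\tau)z/y>0$ as long as $z>0$. Hence $z$ stays positive and the trajectory reaches $t=1$. The functions $y(\tau)$ and $w(\tau)$ are then holomorphic, with $\re z>0$, in a thin complex rectangle $\mathcal N$ around the interval $[\ln t_C,0]$.

\subsubsection{Real coupling}

The derivative $d\ln y/d\tau=C/z$ has a simple zero at $t_C$, where $y$ has a minimum $y_C$ along the real axis. Hence a curve $\Gamma_\lambda$ leaves $t_C$ vertically into $H$, on which $y=y_Ce^{-a}$ with $a>0$. We extend it by solving $d\tau/da=-z/C$. Along it,
\begin{align}
\frac{dT}{da}=-\im B<0,\qquad \frac{d\omega}{da}=-\im\frac BC<0 .\label{eq:Glam}
\end{align}
Therefore on $\Gamma_\lambda$
\begin{align}
\varphi=0,\qquad T<0,\qquad \omega<0,\qquad j=-\omega>0 .
\end{align}

Since $T>0$ on the arc, $\Gamma_\lambda$ never meets the arc. Since $C$ is bounded, $|T|\le{\rm const}\cdot\theta$, so after leaving $t_C$ the curve keeps $\theta$ bounded away from zero. Then $C$ is bounded away from zero and $d\tau/da$ is bounded. Two cases remain. Either $\Gamma_\lambda$ first reaches $\theta=\pi$ at a finite $a=a_{\max}$, or it stays in $0<\theta<\pi$ for all $a>0$, in which case we set $a_{\max}=\infty$.

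\subsubsection{Real mass}

The derivative $dw/d\tau=B/z$ has a simple zero at $t_B$. In the upper half of $\mathcal N$, taken thin enough, the set $\omega=0$ is thus a single curve $\Gamma_M$ issuing from $t_B$, with $\omega<0$ on its left and $\omega>0$ on its right. On it, $w=w(t_B)-s$ with $s>0$. We extend it by solving $d\tau/ds=-z/B$ as long as it stays in $H$. We claim that
\begin{align}
S<0\quad\text{on }\Gamma_M .\label{eq:Sneg}
\end{align}

To see this, let $I(s)=\int_0^s\im y\,ds'$. The imaginary part of (\ref{eq:dyK}) integrates to
\begin{align}
\frac{dI}{ds}+I=\im\K+\int_0^s\im\kappa\,ds'>0 .
\end{align}
Since $I(0)=0$, this gives $I>0$. On the other hand $dS/ds=-\im z$, so
\begin{align}
S=-I-\int_0^s\im B\,ds'<0 .
\end{align}

\subsection{Paths with monotonic phases}

Consider the set of states
\begin{align}
\mathcal P=\{t\in H,\ y\ne0,\ 0\le\varphi\le\theta\},
\end{align}
which contains $\Gamma_\lambda$. In $\mathcal P$ we have $\im z\ge\im B>0$. The angle $\vartheta_z$ lies between $\varphi$ and $\vartheta_B$, strictly so unless these are equal.

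We integrate (\ref{eq:flow}) in the direction
\begin{align}
d\ell=e^{i\eta}d\sigma,\qquad \eta:=\max(\vartheta_\kappa-\vartheta_z,0),\label{eq:dir}
\end{align}
with a real increasing parameter $\sigma$. This is a locally Lipschitz vector field. We call its integral curves \emph{lines}. We stop a line when it reaches the arc or $\theta=\pi$. Since $0\le\eta<\vartheta_\kappa$, Eqs.~(\ref{eq:flow}), (\ref{eq:dK}) and (\ref{eq:order}) give
\begin{align}
\frac{d\tau}{d\sigma}&=\Big|\frac z\kappa\Big|e^{i\psi},\quad \psi:=\max(\vartheta_z-\vartheta_\kappa,0)<\pi,\label{eq:psi}\\
\frac{d\omega}{d\sigma}&=\Big|\frac B\kappa\Big|\sin(\vartheta_B-\vartheta_\kappa+\eta)>0,\label{eq:domega}\\
\frac{d\varphi}{d\sigma}&=\Big|\frac C\kappa\Big|\sin(\vartheta_C-\vartheta_\kappa+\eta)>0,\label{eq:dphi}\\
\frac{d\im\K}{d\sigma}&=|z|\sin(\vartheta_z+\eta)>0,\qquad \frac{dj}{d\sigma}=\sin\eta\ge0 .\label{eq:dj}
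\end{align}
In particular $\theta$ never decreases. Lines have three further properties.

(a) \emph{A line stays in $\mathcal P$.} The phase $\varphi$ increases, so only $\varphi\le\theta$ needs to be checked. At $\varphi=\theta$, assumption (iii) gives $\vartheta_z\ge\min(\theta,\vartheta_B)>\vartheta_\kappa$. Thus $\eta=0$, and
\begin{align}
\frac{d(\theta-\varphi)}{d\sigma}=\frac{dh}{d\sigma}=\Big|\frac y\kappa\Big|\sin(\theta-\vartheta_\kappa)>0 .\label{eq:barrier}
\end{align}

(b) \emph{At the arc, the vector field points strictly outward.} By (iv), $\vartheta_z<\vartheta_\kappa+\pi/2$ there, so $\psi<\pi/2$.

(c) \emph{A line ends after a finite time.} The growth of $\im\K$ keeps $t$ away from the origin, and $\theta$ does not decrease. Hence $t$ stays in a compact subset of $H$. On this subset the right-hand sides of (\ref{eq:domega}) and (\ref{eq:dphi}) have positive lower bounds. As $\varphi\le\pi$, the duration is bounded, and so are $\ln y$ and $w$. These bounds are uniform for starting points in a compact subset of $\mathcal P$.

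\subsection{Covering the arc}

Let $L_a$ be the line starting at $\Gamma_\lambda(a)$, for $0<a<a_{\max}$. Let $E$ be the set of $a$ for which $L_a$ ends on the arc at an angle $\Theta(a)<\pi$. By (b), $E$ is open, and the final state depends continuously on $a\in E$.

\emph{Small $a$.} In $\mathcal N$ we have $\psi\le{\rm const}\cdot\theta$, because $z$ is positive on the real axis. Also $d\theta/d\re\tau=\tan\psi$. By Gronwall's inequality, $L_a$ stays in $\mathcal N$ when $a$ is small. Hence $a\in E$, and $\Theta(a)\to0$ as $a\to0$. Such a line crosses $\Gamma_M$ and ends with $\omega>0$.

\emph{The end of the family.} Let $(0,a_*)$ be the component of $E$ adjacent to $a=0$. Then $a_*$ is finite. This is clear if $a_{\max}$ is finite, and Appendix~A proves it when $a_{\max}=\infty$.

Let $a\uparrow a_*$ along a sequence. By (c), a subsequence of the lines converges to an integral curve of (\ref{eq:dir}) in $\mathcal P$, which starts at $\Gamma_\lambda(a_*)$ and ends on the arc. By (b), it meets the arc only at its end. Suppose its final angle were less than $\pi$. Then $\theta<\pi$ along the entire curve, so that $a_*<a_{\max}$ and $a_*\in E$. This contradicts the definition of $a_*$. The limiting curve therefore ends at $t=-1$. Including it among the lines, we see that the end points cover the whole arc.

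The lines vary continuously with $a$, and $z\ne0$ on them and on $\Gamma_\lambda$. By the monodromy theorem, their final states coincide with the continuation of $y(\tau)$ and $w(\tau)$ from $t=1$ along the arc. This continuation thus exists up to $\theta=\pi$ and lies in $\mathcal P$.

\emph{The lower bound in (\ref{eq:main}).} We have $j>0$ on $\Gamma_\lambda$, and $j$ does not decrease along a line. By (\ref{eq:phases}),
\begin{align}
h=(\theta-\varphi)+j\ge j>0\label{eq:hj}
\end{align}
at every point of every line.

\emph{The upper bound in (\ref{eq:main}).} We must show that $\omega>0$ at each end point. This holds for small $a$. Suppose that it first fails at $a_1\le a_*$, so that the final value of $\omega$ tends to zero as $a\uparrow a_1$.

For $a<a_1$, the phase $\omega$ increases strictly along $L_a$ from a negative to a positive value. It therefore vanishes at a unique point $p(a)$, which depends continuously on $a$. For small $a$, this point lies on $\Gamma_M$. It remains on $\Gamma_M$ for all $a<a_1$, because $B\ne0$ in $H$, so that $w$ is a local coordinate on the solution and the continuation along real $w$ is unique. Hence $S<0$ at $p(a)$ by (\ref{eq:Sneg}).

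On the other hand, $d\omega/d\sigma$ has a positive lower bound by (c). Thus $p(a)$ approaches the end point of the line as $a\uparrow a_1$. There $S>0$ by (v), which is a contradiction. Hence $\omega>0$, that is $h<\theta$, on the whole arc. This completes the proof of the Proposition.

\section{MASSIVE YANG-MILLS MODEL WITH RG IMPROVEMENT}

The Euclidean Lagrangian of the model is
\begin{align}
{\mathscr L}={}&\tfrac14{\mathscr F}^A_{\mu\nu}{\mathscr F}^A_{\mu\nu}+\tfrac12M^2{\mathscr A}^A_\mu{\mathscr A}^A_\mu\notag\\
&+i{\mathscr N}^A\partial_\mu{\mathscr A}^A_\mu+\partial_\mu\bar{\mathscr C}^A({\mathscr D}_\mu{\mathscr C})^A .
\end{align}
Its one-loop anomalous dimensions in four dimensions were computed in Ref.~\cite{TW11}; see also Eqs.~(12) and (13) of Ref.~\cite{RSTW17}. In our notation they are
\begin{align}
\kappa(t)=\frac{1}{4t^2}\big[&2t+2t^2-t^3\ln t\notag\\
&+(t-2)(1+t)^2\ln(1+t)\big],\label{eq:kappa}
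\end{align}
\begin{align}
\alpha(t)={}&\frac1{12t^3}\Big[17t^3-74t^2+12t-t^5\ln t\notag\\
&+(t-2)^2(2t-3)(1+t)^2\ln(1+t)\notag\\
&-2t^2(t^3-9t^2+20t-36)\notag\\
&\qquad\times\sqrt{1+4/t}\;{\rm arsinh}\frac{\sqrt t}{2}\Big].\label{eq:alpha}
\end{align}
With principal branches, both are holomorphic in the cut $t$ plane and continuous up to the cut. They continue analytically across $-1<t<0$. At infinity, $\alpha\to13/6$ and $\kappa\to3/4$. At the origin,
\begin{align}
B=-\tfrac16+O(t\ln t),\quad
\frac\kappa t=-\tfrac14\ln t+\tfrac5{24}+O(t).\label{eq:small}
\end{align}
At $t=-1+i0$,
\begin{align}
\kappa=\frac{i\pi}4,\qquad B=\frac{103}{12}-\frac{11\sqrt3\,\pi}{6}+\frac{i\pi}6,\label{eq:minusone}
\end{align}
so $\re B<0$ there. With $\delta=1+t$, the nonanalytic parts at this point are
\begin{align}
B:&\quad 3\,\delta^2\ln\delta\,[1+O(\delta)],\notag\\
\kappa/t:&\quad \tfrac34\,\delta^2\ln\delta\,[1+O(\delta)].\label{eq:logs}
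\end{align}

An \emph{infrared-safe trajectory} is a real solution with $\lambda>0$ that is defined for all $x>0$, with $t\to0$ as $x\to0$ and $t\to\infty$ as $x\to\infty$. The \emph{scaling trajectory} is the separatrix that bounds this family on the side of strong coupling \cite{RSTW17}. Its coupling at $t=1$ is a finite limit of the couplings of infrared-safe trajectories at $t=1$. We use no other property of it.

\section{ANALYTIC STRUCTURE OF THE IMPROVED PROPAGATORS}

\subsection{Positivity of the discontinuities}

Cauchy's formula, applied to $\kappa/t$ and $(B+1/6)/t$, gives
\begin{align}
\kappa=t\int_0^\infty\frac{\rho_\kappa(r)\,dr}{t+r},\quad
B=-\frac16+t\int_0^\infty\frac{\rho_B(r)\,dr}{t+r}.\label{eq:stieltjes}
\end{align}
The densities are the imaginary parts at $t=-r+i0$, divided by $\pi r$. From (\ref{eq:kappa}) and (\ref{eq:alpha}),
\begin{align}
\rho_\kappa(r)=\begin{cases}1/4,&r<1,\\ (3r-2)/(4r^3),&r>1,\end{cases}
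\end{align}
and $\rho_B=q(r)/(12r)$, where
\begin{align}
q(r)&=\begin{cases}3r-r^2,&r<1,\\ P(r),&1<r<4,\\ P(r)-\sqrt{1-4/r}\,R(r),&r>4,\end{cases}\\
P(r)&=r^2+7r-\frac8r-\frac{10}{r^2}+\frac{12}{r^3},\notag\\
R(r)&=r^2+9r+20+\frac{36}r .\notag
\end{align}

We need three elementary bounds:
\begin{align}
q(r)&\ge2&&(1\le r\le4),\label{eq:q1}\\
q(r)&\ge23r/4&&(2\le r\le4),\label{eq:q2}\\
q(r)&>18/r&&(r>4).\label{eq:q3}
\end{align}
For (\ref{eq:q1}), the polynomial
\begin{align*}
r^3(P-2)=r^5+7r^4-2r^3-8r^2-10r+12
\end{align*}
vanishes at $r=1$, has slope $1$ there, and is convex for $r\ge1$. For (\ref{eq:q2}), we use $P/r\ge9-2-5/4$ when $r\ge2$. For (\ref{eq:q3}), the binomial series gives $\sqrt{1-4/r}\le1-2/r-2/r^2-4/r^3$, and hence
\begin{align*}
q(r)\ge\frac{18}r+\frac{138}{r^2}+\frac{164}{r^3}+\frac{144}{r^4}.
\end{align*}

Both densities are therefore positive. By (\ref{eq:stieltjes}), $B$ and $\kappa$ have positive derivatives for $t>0$. In $H$ they have positive imaginary parts, and $\im(\kappa/t)<0$, that is, $\vartheta_\kappa<\theta$. Assumption (ii) is Eq.~(\ref{eq:small}). It remains to check $B(1)>0$, $\vartheta_\kappa<\vartheta_B$, (iv) and (v).

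\subsection{Phase inequalities}

\subsubsection{On the arc}

Let $t=e^{i\theta}$ with $0\le\theta<\pi$, and let
\begin{align}
W(r)=\frac1{1+r^2+2r\cos\theta}.
\end{align}
Then $t/(t+r)=(1+rt)W$, and (\ref{eq:stieltjes}) becomes
\begin{align}
\kappa=n_0+n_1t,\qquad B=\Big(m_0-\frac16\Big)+m_1t .\label{eq:arcform}
\end{align}
Here $n_i=\int_0^\infty r^i\rho_\kappa W\,dr$ and $m_i=\int_0^\infty r^i\rho_BW\,dr$ are positive. The measure $W\,dr$ is invariant under $r\to1/r$, so these integrals can be folded onto $(0,1)$.

For $\kappa$ this gives
\begin{align}
n_0&=\frac14\int_0^1W(1+3r^2-2r^3)\,dr,\notag\\
n_0-n_1&=\frac14\int_0^1W(1-r)^2(1-2r)\,dr>0 .
\end{align}
The inequality holds because $W(1-r)^2$ decreases on $(0,1)$, while $1-2r$ is odd about $r=1/2$. Using $W(1-r)^2=1-2r(1+\cos\theta)W$, we also find
\begin{align}
\re\frac\kappa t&=n_1+n_0\cos\theta\notag\\
&=\frac{1+\cos\theta}4\int_0^1W(1-r^2)(1+2r)\,dr>0 .
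\end{align}

For $B$, the bound $W\ge(1+r)^{-2}$ and (\ref{eq:q2}) give
\begin{align}
12m_0&\ge\int_0^1\frac{(3-r)\,dr}{(1+r)^2}+\frac{23}4\int_2^4\frac{dr}{(1+r)^2}\notag\\
&=2-\ln2+\frac{23}{30}>2 .
\end{align}
At $\theta=0$ this proves $B(1)>0$. Next,
\begin{align}
12(m_1-m_0)=\int_0^1W(1-r)\big[q(1/r)-3+r\big]dr .
\end{align}
We have $W\le(1-r)^{-2}$. The integrand is thus at least $-1$ for $r\ge1/4$, by (\ref{eq:q1}), and at least $-4$ for $r<1/4$. The integral is at least $-7/4$, and so
\begin{align}
m_1>m_0-\frac16>0 .
\end{align}

Inserting these results in (\ref{eq:arcform}), we obtain for $0<\theta<\pi$
\begin{align}
\theta-\frac\pi2<\vartheta_\kappa<\frac\theta2<\vartheta_B<\theta .\label{eq:chain}
\end{align}
At $\theta=\pi$, Eq.~(\ref{eq:minusone}) gives $\vartheta_\kappa=\pi/2<\vartheta_B<\pi$. This proves (iv), and also $\vartheta_\kappa<\vartheta_B$ on the arc.

To prove (v), put $\Sigma(r)=-1/6+\int_0^r\rho_B\,dr'$. This function is increasing, and $\Sigma(1)=1/24$. From (\ref{eq:stieltjes}),
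\begin{align}
S&=-\frac\theta6+\int_0^\infty\rho_B(r)\arg(r+t)\,dr\notag\\
&=\sin\theta\int_0^1W\,[\Sigma(r)+\Sigma(1/r)]\,dr ,
\end{align}
where we used $\arg(r+t)=\sin\theta\int_r^\infty W\,dr'$. We have $q\le2$ on $(0,1)$ and $q\ge2$ on $(1,4)$. The bracket is therefore at least $2\Sigma(1)$ for $r\ge1/4$. For $r<1/4$ it exceeds
\begin{align*}
-\frac16+\Sigma(4)\ge-\frac16+\frac1{24}+\frac{\ln4}6>0 .
\end{align*}
Hence $S>0$ for $0<\theta<\pi$. At the end of the arc,
\begin{align}
S(-1)=\pi\Sigma(1)=\frac\pi{24}>0 .\label{eq:Send}
\end{align}

\subsubsection{Inside the half disk}

Consider first $t=-r+i0$ with $0<r<1$. There $\im\kappa=\pi r/4$ and $\im B=\pi r(3-r)/12$, so that
\begin{align}
\im(B\kappa^*)=-\frac{\pi r}{12}\,\big(r\re\kappa+3\re\alpha\big).\label{eq:seg}
\end{align}
We show that both terms in the parentheses are negative.

An integration by parts in (\ref{eq:stieltjes}) gives
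\begin{align}
\re\frac\kappa t=\int_1^\infty[-\rho_\kappa'(v)]\ln\Big(\frac vr-1\Big)dv .
\end{align}
Since $\rho_\kappa'<0$ for $v>1$, this decreases with $r$. It vanishes at $r=1$ by (\ref{eq:minusone}). It is therefore positive, and $\re\kappa<0$.

The density of $\alpha$ is $\rho_B-\rho_\kappa$. It equals $-v/12$ for $v<1$. For $1<v<2$ it equals
\begin{align*}
-\frac v{12}+\frac{(v+2)^2(v-1)^2(2v+3)}{12v^4}>-\frac v{12}.
\end{align*}
For $v\ge2$ it is positive, by (\ref{eq:q2}), (\ref{eq:q3}) and $12v\rho_\kappa<9/v$. Consequently
\begin{align}
\re\alpha&<-\frac16+\frac r{12}\,{\rm P}\!\int_0^2\frac{v\,dv}{v-r}\notag\\
&=-\frac16+\frac r{12}\Big[2+r\ln\frac{2-r}r\Big]\le-\frac{(1-r)^2}6 ,
\end{align}
where the last step uses $\ln X\le X-1$. Thus (\ref{eq:seg}) is positive, which means $\vartheta_B>\vartheta_\kappa$ on the segment.

The function $\vartheta_B-\vartheta_\kappa$ is bounded and harmonic in the open half disk. Its boundary values are positive on the arc and on $(-1,0)$, equal to $\pi$ on $(0,t_B)$, and zero on $(t_B,1)$. By the maximum principle it is positive inside. This completes the verification of (i)--(v).

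\subsection{Complex singularities}

We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $D$ and $F$ be the improved propagators (\ref{eq:DF}) for the anomalous dimensions (\ref{eq:kappa}) and (\ref{eq:alpha}), on any infrared-safe trajectory or on the scaling trajectory. They continue analytically along a path that starts on the Euclidean axis, lies otherwise in $\im x>0$, and tends to a point $x_0$ with $\im x_0>0$. As $\xi=x-x_0\to0$ along this path,}
\begin{align}
D&=\frac{\lambda_0}{M_0^4}\Big[\frac{J_0^2}{z_0\,\xi}+d_0-\xi\ln\xi+O(\xi)\Big],\label{eq:Dloc}\\
F&=\frac{M_0^2}{\lambda_0}\Big[\frac1{J_0}+f_1\xi+f_2\xi^2\notag\\
&\qquad\qquad-\frac{z_0^2}{4J_0^4}\,\xi^3\ln\xi+O(\xi^3)\Big].\label{eq:Floc}
\end{align}
\emph{Here $J_0$ and $z_0$ are the values of $J$ and $z$ at $x_0$, both finite and nonzero, and $d_0,f_1,f_2$ are constants. The conjugate statements hold at $x_0^*$. In particular, neither $D$ nor $F$ extends to a meromorphic function on the cut plane.}
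\medskip

To prove this, take an infrared-safe trajectory and consider the last time it passes through $t=t_C$. At that time $d\tau/du=z/y\ge0$. The case $z=0$ is the fixed point, which no other trajectory reaches at a finite scale. Hence $z>0$, that is $\lambda<\lambda_*$, and the Proposition applies. Appendix~B shows that its conclusion also holds on the scaling trajectory. We take as the path the image of the arc in the $x$ plane.

Near its end point, Eq.~(\ref{eq:flow}) can be written as
\begin{align}
\frac{dt}{dx}=\frac{y+B(t)}J,\quad \frac{dJ}{dx}=\frac{\kappa(t)}t,\quad \frac{dy}{dx}=\frac{C(t)}x .\label{eq:xflow}
\end{align}
The right-hand sides are continuously differentiable, so $y$ and $J$ are twice continuously differentiable along the path. The first logarithm in $dt/dx$ therefore comes from $B$. Using (\ref{eq:logs}), we find, with some constant $c_1$,
\begin{align}
1+t=\frac{z_0}{J_0}\,\xi\Big[1+c_1\xi+\frac{z_0}{J_0^2}\,\xi^2\ln\xi+O(\xi^2)\Big].
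\end{align}
The second equation in (\ref{eq:xflow}) then shows that $J$ is a quadratic polynomial in $\xi$ plus
\begin{align*}
\frac{z_0^2}{4J_0^2}\,\xi^3\ln\xi+O(\xi^3).
\end{align*}
Substitution in (\ref{eq:DF}) gives (\ref{eq:Dloc}) and (\ref{eq:Floc}). The statement at $x_0^*$ follows by Schwarz reflection.

A meromorphic extension to the cut plane would agree with our continuation along the path and would have a Laurent series at $x_0$. The logarithms in (\ref{eq:Dloc}) and (\ref{eq:Floc}) exclude this, since their coefficients are nonzero. This proves the Theorem.

As a consequence, neither propagator has a K\"all\'en-Lehmann representation, even with a spectral function of indefinite sign. Adding finitely many complex poles to the representation does not restore it.

\subsection{Weak coupling}

Let $\lambda_1$ and $M_1$ be the running parameters at $t=1$. For small $\lambda_1$ we have $dw/d\tau=\lambda_1B+O(\lambda_1^2)$ on the arc. The singular momentum $k_0^2=-x_0=M^2(x_0)$ therefore satisfies
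\begin{align}
|k_0^2|&=M_1^2\,[1+O(\lambda_1)],\notag\\
\arg k_0^2&=-\lambda_1S(-1)+O(\lambda_1^2)=-\frac{\pi\lambda_1}{24}+O(\lambda_1^2).\label{eq:weak}
\end{align}
To this order, the phase agrees with that of the strict one-loop pole. The Theorem shows that this phase stays strictly between $-\pi$ and $0$ over the entire infrared-safe family. The pair never moves behind the timelike cut and never becomes tachyonic.

Equation (\ref{eq:weak}) also shows that assumption (v) is essential. If $S(-1)$ were negative, the path would cross the timelike axis at weak coupling. This happens when $N_f$ massless fundamental quarks are added to the $SU(N)$ theory. They shift $B$ by $-2N_f/(3N)$, which makes $S(-1)$ negative for $N_f>N/16$. This is consistent with the absence of complex poles at small coupling and small quark mass reported in Ref.~\cite{HK20}.

\section{CONCLUSION AND DISCUSSION}

We have shown that a few inequalities for the anomalous dimensions force an RG-improved propagator to diverge off the real axis, and that these inequalities hold in the massive Yang-Mills model. The complex gluon poles found at strict one-loop order in Ref.~\cite{HK18} thus persist under RG resummation, for all decoupling solutions and for the scaling solution. No analyticity of the propagator had to be assumed, and the tachyonic alternative of the one-loop result does not arise for this pair.

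\subsection{Poles and branch points}

The resummation changes the nature of the singularity. At strict one-loop order, the threshold for a gluon and a massless mode is fixed at the real point $k^2=M^2$, while the pole moves into the complex plane. In the improved propagator, both are determined by the same condition $t=-1$, so the threshold moves with the pole. The ghost propagator is finite at $x_0$, but it inherits the threshold.

This agrees with the mechanism found for Dyson-Schwinger equations in Ref.~\cite{HPW22}. There the complex poles are a hypothesis, from which complex cuts are deduced. Here the existence of both is proved.

\subsection{Scope and future work}

The Theorem is exact for the propagators defined by the one-loop anomalous dimensions in the infrared-safe scheme. It is not a theorem about the exact Yang-Mills propagator. Near the separatrix the coupling is large, and higher-loop corrections may be important there.

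We have also not proved that $x_0$ and $x_0^*$ are the only complex singularities. The anomalous dimensions have further branch points at $t=0$ and $t=-4$, which may produce others. A complete count would require a choice of complex cuts and does not follow from the timelike phase alone.

The two-loop anomalous dimensions \cite{GPRT19} and running quark masses take the flow outside the form (\ref{eq:flow}). Finding monotonic phases for these systems is the natural next step.

\appendix

\section{The case $a_{\max}=\infty$}

We show that $a\notin E$ for all sufficiently large $a$ when $\Gamma_\lambda$ never reaches $\theta=\pi$.

First we determine the end of $\Gamma_\lambda$. Since $T$ is bounded, (\ref{eq:Glam}) gives $\int^\infty\im B\,da<\infty$. For large $a$, $\theta$ is bounded away from zero and $d\tau/da$ is bounded. As $\im B$ has a positive lower bound on each compact subset of $H$, it follows that $t\to0$. Since also $y\to0$, we have $d\tau/da=-z/C\to-1$, so $t$ decays exponentially in $a$. By (\ref{eq:dQ}), $d\ln Q/da=(y-\kappa)/C$, which is then integrable. Hence $Q$ has a finite nonzero limit along $\Gamma_\lambda$.

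Next we follow the line $L_a$. By (\ref{eq:dQ}),
\begin{align}
d\Big(\frac1Q\Big)=\Big(\frac t\kappa-\frac1Q\Big)d\ell ,
\end{align}
and $t/\kappa$ is bounded in $H$. There is thus a $\sigma_0>0$ such that $Q$ is bounded for $0\le\sigma\le\sigma_0$, uniformly for large $a$.

In the closed half disk, $\K$ vanishes only at $t=0$, where
\begin{align}
\K=t\,[-\kappa_0\ln t+\kappa_0+\kappa_1+o(1)].\label{eq:Kasym}
\end{align}
Therefore $z=B+tQ=-B_0+O(|\K|)$ for $\sigma\le\sigma_0$. Since $0\le\eta<\pi-\vartheta_z$, Eq.~(\ref{eq:dK}) gives $d\K/d\sigma=-B_0+O(|\K|)$. Integrating,
\begin{align}
\K=-B_0\sigma+O(\sigma^2)+\epsilon_a ,\label{eq:Kline}
\end{align}
where $\epsilon_a\to0$ as $a\to\infty$, and the implied constant does not depend on $a$.

Suppose that $E$ contains arbitrarily large $a$. These lines end on the arc, where $|\K|$ is bounded away from zero, so they last at least a fixed positive time. Fix a small $\sigma$, and choose $a\in E$ with $|\epsilon_a|\le\sigma^2$. By (\ref{eq:Kline}), we obtain a point of $H$ with
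\begin{align}
|\K|=B_0\sigma+O(\sigma^2),\qquad \pi-\arg\K=O(\sigma).
\end{align}
However, with $\Lambda=\ln(1/|t|)$, Eq.~(\ref{eq:Kasym}) gives
\begin{align}
\arg\K=\theta-\frac\theta\Lambda+o\Big(\frac1\Lambda\Big)\le\pi-\frac1\Lambda
\end{align}
for small $t\in H$. Here $\Lambda\sim\ln(1/\sigma)$, so $1/\Lambda$ is not $O(\sigma)$. This is a contradiction for small $\sigma$.

\section{The scaling solution}

Take infrared-safe trajectories whose values of $y$ at $t=1$ converge to the positive value on the scaling trajectory. Along the arc they satisfy
\begin{align}
\frac{d\ln y}{d\theta}=\frac{iC}z,\qquad \frac{dw}{d\theta}=\frac{iB}z .
\end{align}
At $\theta=0$ we have $z>B(1)>0$, and for $\theta>0$ we have $\im z\ge\im B>0$. The denominators are thus uniformly bounded away from zero, and $\ln y$, $\varphi$ and $\omega$ converge uniformly on the arc. The limit is the continuation of the scaling trajectory. It lies in $\mathcal P$ and satisfies $\omega\ge0$ and $0\le j\le h$. It remains to show that $\omega$ and $h$ are strictly positive.

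Fix $\theta\in(0,\pi]$. For each approximating trajectory there is a line that ends at $t=e^{i\theta}$, and the final states of these lines converge. Choose a small neighborhood $U$ of the limiting state in which $S>0$. The lines start where $T<0$, and hence outside $U$. Their speed in $U$ is bounded. There is thus a $\sigma_1>0$, common to all late members of the sequence, such that the last time interval of length $\sigma_1$ is spent in $U$.

On each line, the only zero of $\omega$ lies on $\Gamma_M$, where $S<0$. Hence $\omega>0$ throughout this last interval. By (\ref{eq:domega}), the final value of $\omega$ is then bounded below by a positive constant. Thus $\omega>0$ in the limit.

Suppose finally that $h=0$ in the limit. Then $j=0$ and $\varphi=\theta$. By (\ref{eq:barrier}), $dh/d\sigma$ has a positive lower bound in $U$, if $U$ is small enough. Since $h>0$ along each line by (\ref{eq:hj}), the final value of $h$ is again bounded below by a positive constant. This is a contradiction. Therefore (\ref{eq:main}) holds on the scaling trajectory.

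\end{document}
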